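\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{Lemma}{subsection}
\numberwithin{equation}{section}

\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ul}{\underline}

\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

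\title{K3 displays and the Kodaira-Spencer map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lau, a scheme of K3 type in odd residue characteristic
has the same infinitesimal deformations as its K3 display.
We give a short proof which uses neither $G$-displays nor relative
displays, and no lifting theorem of Grothendieck-Messing type.
Over a small extension the theorem amounts to one linear equation,
which is solved by the Kodaira-Spencer isomorphism and a finite
geometric series.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p\ge 3$ and $W=W(k)$.

Suppose that $X$ is a K3 surface, or more generally a scheme of K3 type,
over a local Artin ring $A$ with residue field $k$.
Langer-Zink \cite{LZ} attach to $X$ a K3 display $\ul H{}_A(X)$.
This is a display with a quadratic form over the small Witt ring $\WW(A)$
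which refines the second crystalline cohomology of $X$.
They show that it governs the deformations of $X$ when $X$ is ordinary,
and Lau \cite{Lau:Higher} removed this restriction.

In this note we give a simpler proof of Lau's theorem.

\medskip

We start from the way in which $\ul H{}_A(X)$ is defined.
The special fibre of $X$ has a universal deformation over
$R=W[[T_1,\ldots,T_d]]$, and the divided Frobenius on its second de Rham
cohomology is given by a matrix $\Phi(T)$ over $R$.
If $X$ has the coordinates $a=(a_1,\ldots,a_d)$, then $\ul H{}_A(X)$ is the
display $\ul M{}_a$ with matrix $\Phi([a_1],\ldots,[a_d])$, where $[\;]$ is the
Teichm\"uller lift. The Kodaira-Spencer isomorphism says that a certain
$d\times d$ matrix formed from the first derivatives of $\Phi$ at $T=0$
is invertible. Let us call $\Phi$ versal if it has this property.

\begin{Prop*}[Proposition \ref{Pr:universal}]
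If $\Phi$ is versal, every deformation of $\ul M{}_a$ is isomorphic to
$\ul M{}_{a'}$ for a unique lift $a'$ of $a$, by a unique isomorphism.
\end{Prop*}

The lifts $a'$ also classify the deformations of $X$, so we obtain
\cite[Theorems 8.1.1 \& 8.2.1]{Lau:Higher} under their original
hypotheses, which are listed in \S\ref{Se:K3-type}.

\begin{Thm*}[Theorem \ref{Th:main}]
Let $B\to A$ be a surjection of local Artin rings with residue field $k$,
and let $X$ be a K3 surface or a scheme of K3 type over $A$.
The functor $\ul H{}_B$ is an equivalence from the deformations of $X$
over $B$ to the deformations of the K3 display $\ul H{}_A(X)$ over $B$.
\end{Thm*}

Here is the idea. If the kernel $J$ of $B\to A$ is killed by the maximal
ideal, the kernel of $\WW(B)\to\WW(A)$ is the square zero ideal
$[J]\oplus v[J]\oplus v^2[J]\oplus\cdots$, and a deformation of the display is
given by a skew matrix $y$ with entries in this ideal.
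To bring it into normal form one has to solve
\[
y=c(b)+\tau(z)-g\,\sigma(z)\,g^{-1},
\]
where $b\in J^d$ changes the coordinates and $1+z$ changes the basis.
The term $\tau(z)$ accounts for everything except $d$ copies of $[J]$,
the term $c(b)$ supplies exactly these, and the last term lowers the
exponent of $v$. Hence there is a unique solution.

\medskip

Let us compare this with earlier work.
The proof in \cite{Lau:Higher} identifies both deformation problems with
the problem of lifting a Hodge filtration.
For displays this rests on a unique lifting lemma for $G$-displays over
relative frames, on the structure theory of the display group, and on a
comparison of orthogonal displays with $G$-displays by etale descent
\cite[\S\S4--7]{Lau:Higher}.
For varieties it rests on the lifting theorems
\cite[Th\'eor\`eme 2.1.11]{Deligne:Cristaux} and \cite[Corollary 32]{LZ}.
The two sides are linked by a relative display structure on crystalline
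cohomology. None of these steps occurs below. From \cite{Lau:Higher} we use
only definitions, and from \cite{LZ} only the construction of
$\ul H{}_A(X)$, which is needed to state the theorem.
The general theory of $G$-displays has other uses, and we do not reprove it.

Two ideas in our argument are borrowed. It is Lau's observation that the
quadratic form removes the matrix entry of degree two, in other words that
the type $(1,0,\ldots,0,-1)$ is minuscule for the orthogonal group.
The use of the pointwise nilpotent shift on Witt vectors of finite length
goes back to Zink \cite{Zink:Dieudonne} and is also the engine of Lau's
lifting lemma. The operator $z\mapsto\tau(z)-g\sigma(z)g^{-1}$ is the
linearization of the action in \cite{Lau:Higher}; it is studied for general
$G$ in \cite[\S4]{Lau:Gerbe}.
Universal deformations in matrix form and criteria of Kodaira-Spencer type
are familiar in related settings: see \cite[\S2.2]{Zink:Display} and
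\cite[\S4]{Lawson} for classical displays, \cite[3.5.9]{BP} for adjoint
nilpotent $(G,\mu)$-displays, and \cite{Ito} for prismatic $G$-displays.
The simplification here comes from solving for the coordinates of the
variety and for the isomorphism of displays in a single step.

\subsection*{Terminology and Notation.}

We write $\Art_k$ for the category of local Artin rings $B$ with residue
field $k$, and $\Fm_B$ for the maximal ideal. These rings are $W$-algebras.
A surjection $B\to B/J$ in $\Art_k$ is called small if $\Fm_BJ=0$.
The Frobenius and Verschiebung of Witt vectors are $\sigma$ and $v$.
The base change of a module $M$ under a ring homomorphism $u$ is $M^u$, and
the transpose of a matrix $g$ is $g^\top$.
A deformation over $B$ of an object over $A$ includes an isomorphism
between its reduction and the given object, and isomorphisms of
deformations have to respect it.

\setcounter{tocdepth}{1}
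\tableofcontents

\section{Frames and K3 displays}

\subsection{The Zink frame}

Let $B\in\Art_k$. For an ideal $\Fa\subseteq\Fm_B$ let $\hat W(\Fa)$ be the set
of Witt vectors whose components lie in $\Fa$ and are almost all zero.
The small Witt ring of \cite[\S2]{Zink:Dieudonne} is the subring
\[
\WW(B)=W\oplus\hat W(\Fm_B)\subseteq W(B).
\]
It is a local $W$-algebra with residue field $k$, stable under $\sigma$,
and also stable under $v$ because $p\ge3$.

The Zink frame of \cite[\S2.1]{Lau:Higher} consists of a $\ZZ$-graded ring
$S=S(B)$ with $S_0=\WW(B)$ and two ring homomorphisms $\sigma,\tau:S\to S_0$,
defined as follows. The subring $S_{\le0}$ is the polynomial ring $S_0[t]$
with $\deg t=-1$. For $n\ge1$ the $S_0$-module $S_n$ is a copy of the ideal
$v(S_0)$, and $v_n(w)\in S_n$ denotes the copy of $v(w)$.
The remaining products are given by
\[
v_n(w)v_m(w')=v_{n+m}(ww'),\quad tv_1(w)=v(w),\quad tv_{n+1}(w)=pv_n(w).
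\]
On $S_0$ the map $\sigma$ is the Frobenius and $\tau$ is the identity,
moreover
\[
\sigma(t)=p,\quad\tau(t)=1,\quad
\sigma(v_n(w))=w,\quad\tau(v_n(w))=p^{n-1}v(w).
\]
A surjection $B\to A$ induces a surjection $S(B)\to S(A)$.

Since $t^nS_n\subseteq v(S_0)$ for $n\ge1$, the maximal ideal of $S_0$ and the
$S_n$ for $n\ne0$ add up to a graded ideal $\Fn$ with $S/\Fn=k$.
We need the usual graded form of Nakayama's lemma.

\begin{Lemma}
\label{Le:basis}
Let $M$ be a finite projective graded $S$-module. Homogeneous elements
of $M$ which give a basis of $M/\Fn M$ form a basis of $M$.
\end{Lemma}

\begin{proof}
A finite graded module $P$ with $P=\Fn P$ is zero. Otherwise a minimal set of
homogeneous generators would satisfy a homogeneous relation
$x_1=\sum s_ix_i$ with $s_i\in\Fn$. Here $s_1$ has degree zero, so $1-s_1$ is
a unit and $x_1$ is redundant.
The given elements define a map from a free graded module to $M$.
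We apply this remark to its cokernel, and then to its kernel, which is a
direct summand because $M$ is projective.
\end{proof}

\subsection{K3 displays in matrix form}
\label{Se:matrix}

We fix $d$ and put
\[
(\mu_0,\ldots,\mu_{d+1})=(1,0,\ldots,0,-1).
\]

\begin{Defn}
A K3 display over $B$ is a triple $\ul M=(M,\beta,F)$ where $M$ is a finite
projective graded $S(B)$-module such that $M/\Fn M$ has a basis with degrees
$\mu_0,\ldots,\mu_{d+1}$, where $\beta:M\times M\to S(B)$ is a perfect
symmetric bilinear form of degree zero, and where $F:M^\sigma\to M^\tau$ is
an isomorphism of $\WW(B)$-modules which carries $\beta^\sigma$ to
$\beta^\tau$.
\end{Defn}

This is the notion of \cite[\S8]{Lau:Higher} with all degrees lowered by one.

Let $Q'\in\GL_d(W)$ be symmetric and let
\begin{equation}
\label{Eq:Q}
Q=\begin{pmatrix}0&0&1\\0&Q'&0\\1&0&0\end{pmatrix},
\end{equation}
with rows and columns indexed by $0,\ldots,d+1$.
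Thus $Q_{ij}=0$ unless $\mu_i+\mu_j=0$, and the same holds for $Q^{-1}$.
A matrix $g\in\GL_{d+2}(\WW(B))$ with
\begin{equation}
\label{Eq:isometry}
g^\top Qg=\sigma(Q)
\end{equation}
defines a K3 display $\ul M(g)$: the module is free with basis elements $e_j$
of degree $\mu_j$, the Gram matrix is $Q$, and the matrix of $F$ is $g$.
A matrix $h$ over $S$ is called graded if $h_{ij}\in S_{\mu_j-\mu_i}$.
An isomorphism $\ul M(g')\to\ul M(g)$ is the same as a graded matrix $h$ with
\begin{equation}
\label{Eq:isom}
h^\top Qh=Q\qquad\text{and}\qquad\tau(h)\,g'=g\,\sigma(h).
\end{equation}

A matrix $y$ over a $W$-algebra is called skew if $y^\top Q+Qy=0$.
As $2$ is invertible, this means that
\begin{equation}
\label{Eq:skew}
y=\begin{pmatrix}
\alpha&-\eta^\top Q'&0\\
\xi&D&\eta\\
0&-\xi^\top Q'&-\alpha
\end{pmatrix}
\qquad\text{with}\qquad D^\top Q'+Q'D=0.
\end{equation}
We write $\pi(y)=\xi=(y_{1,0},\ldots,y_{d,0})^\top$.
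A skew matrix over $S$ is graded iff $\xi$ has degree $1$, both $\alpha$ and
$D$ have degree $0$, and $\eta$ has degree $-1$.
Note that the only position of degree $2$, the lower left corner,
is occupied by zero.

\section{Deformations}

\subsection{Small extensions}
\label{Se:small}

Let $B\to A=B/J$ be a small surjection. The kernel of $\WW(B)\to\WW(A)$ is
$N=\hat W(J)$, and the kernel $K$ of $S(B)\to S(A)$ has the components
\[
K_n=t^{-n}N\quad\text{for }n\le0,\qquad K_n=v_n(N)\quad\text{for }n\ge1.
\]

\begin{Lemma}
\label{Le:kernel}
In this situation the following holds.
\begin{enumerate}
\item[(a)]
We have $[a+x]=[a]+[x]$ for $a\in\Fm_B$ and $x\in J$.
\item[(b)]
The map $J^{(\NN)}\to N$, $(x_r)\mapsto\sum v^r[x_r]$ is an isomorphism of
groups. If $w\in\WW(B)$ has image $\bar w\in k$, then
$w\cdot v^r[x]=v^r[\bar w^{p^r}x]$ for $x\in J$.
\item[(c)]
We have $\sigma(N)=0$ and $K^2=0$.
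\end{enumerate}
\end{Lemma}

\begin{proof}
Since $ax=0$, it suffices to check (a) over the torsion free ring
$\ZZ[a,x]/(ax)$, where it is clear on ghost components.
The map in (b) sends $(x_r)$ to the Witt vector with these components, so it
is bijective, and it is additive by (a).
We have $w[x]=(w_0x,w_1x^p,\ldots)=[\bar wx]$ and
$w\cdot v^r[x]=v^r(\sigma^r(w)[x])$, which proves (b).
In particular $pN=0$ and $N^2=0$.
Now $\sigma[x]=[x^p]=0$ and $\sigma v=p$ give $\sigma(N)=0$.
For $w,w'\in N$ the products $v_n(w)v_m(w')=v_{n+m}(ww')$ and
$wv_n(w')=v_n(\sigma(w)w')$ vanish, thus $K^2=0$.
\end{proof}

By (b), $N$ is the union of the ideals
\[
N^{(r)}=[J]\oplus v[J]\oplus\cdots\oplus v^{r-1}[J]
\]
of $\WW(B)$, where $N^{(0)}=0$, and $N/vN=J$ as a $W$-module.
Let $\Fo(N)$ be the additive group of skew matrices with entries in $N$,
and let $\Fo(K)_\mu$ be the additive group of graded skew matrices with
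entries in $K$.

\begin{Lemma}
\label{Le:linear}
Let $g$ be a matrix over $\WW(B)$ which satisfies \eqref{Eq:isometry}, and
let $\bar g$ be its image over $\WW(A)$.
\begin{enumerate}
\item[(a)]
Every deformation of $\ul M(\bar g)$ over $B$ is isomorphic to
$\ul M((1+y)g)$ for some $y\in\Fo(N)$.
\item[(b)]
For $y,y'\in\Fo(N)$, the isomorphisms of deformations from $\ul M((1+y')g)$
to $\ul M((1+y)g)$ are the matrices $1+z$ with $z\in\Fo(K)_\mu$ and
\[
y=y'+\tau(z)-g\,\sigma(z)\,g^{-1}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We lift the basis of $\ul M(\bar g)$ to homogeneous elements of the
deformation. They form a basis by Lemma \ref{Le:basis}. Its Gram matrix is
$Q+E$ with $E$ symmetric and $E_{ij}\in K_{\mu_i+\mu_j}$.
Since $K^2=0$, the change of basis by the graded matrix
$1-\frac12Q^{-1}E$ turns the Gram matrix into $Q$, and it does not affect
the reduction. The matrix of $F$ is now $(1+y)g$ where $y$ has entries
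in $N$, and \eqref{Eq:isometry} for this matrix says that $y$ is skew.

(b) A graded matrix which lifts the identity has the form $h=1+z$ with $z$
graded over $K$. As $K^2=0$, the first equation in \eqref{Eq:isom} says
that $z$ is skew, and the second one reads
$(1+\tau(z)+y')g=(1+y)g+g\sigma(z)$.
\end{proof}

\subsection{Versal matrices}

Let $R=W[[T_1,\ldots,T_d]]$ and $\partial_i=\partial/\partial T_i$.
We consider a matrix $\Phi\in\GL_{d+2}(R)$ with $\Phi^\top Q\Phi=\sigma(Q)$.
Differentiation of this equation shows that the matrices
\[
C_i=(\partial_i\Phi\cdot\Phi^{-1})|_{T=0}
\]
over $W$ are skew.

\begin{Defn}
The matrix $\Phi$ is called versal if $\pi(C_1),\ldots,\pi(C_d)$ is a basis
of $W^d$.
\end{Defn}

For $B\in\Art_k$ and $a\in\Fm_B^{\oplus d}$ the elements $[a_i]$ are
nilpotent, so substitution defines a homomorphism of $W$-algebras
\begin{equation}
\label{Eq:delta}
\delta_a:R\to\WW(B),\qquad T_i\mapsto[a_i].
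\end{equation}
We obtain K3 displays $\ul M{}_a=\ul M(\delta_a\Phi)$, which are compatible
with base change in $B$.

\begin{Prop}
\label{Pr:universal}
Assume that $\Phi$ is versal. Let $B\to A$ be a surjection in $\Art_k$, let
$\bar a\in\Fm_A^{\oplus d}$, and let $\ul M$ be a deformation of
$\ul M{}_{\bar a}$ over $B$. There is exactly one pair $(a',f)$ where
$a'\in\Fm_B^{\oplus d}$ is a lift of $\bar a$ and $f:\ul M{}_{a'}\to\ul M$ is
an isomorphism of deformations.
\end{Prop}

\begin{proof}
If the assertion holds for $B\to B'$ and for $B'\to A$, it holds for the
composition. Indeed, the reduction of $(a',f)$ has to be the unique pair for
the reduction of $\ul M$ to $B'$, and this pair has a unique lift to $B$.
So we may assume that $B\to A$ is small and use the notation of
\S\ref{Se:small}.

We fix one lift $a$ of $\bar a$ and put $g=\delta_a\Phi$. An arbitrary lift is
$a+b$ with $b\in J^{\oplus d}$. We have $[a_i+b_i]=[a_i]+[b_i]$ by
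Lemma \ref{Le:kernel}, and $[b_i][b_j]=0=[b_i][a_j]$. Hence Taylor's formula
gives
\[
\delta_{a+b}\Phi=g+\sum_i[b_i]\,\delta_a(\partial_i\Phi)=(1+c(b))\,g,
\qquad c(b)=\sum_i[b_i]\,C_i.
\]
By Lemma \ref{Le:linear} it remains to show that for each $y\in\Fo(N)$
the equation
\begin{equation}
\label{Eq:main}
y=c(b)+\tau(z)-g\,\sigma(z)\,g^{-1}
\end{equation}
has a unique solution $(b,z)\in J^{\oplus d}\oplus\Fo(K)_\mu$.

We first omit the last term and claim that the additive map
\[
\theta:J^{\oplus d}\oplus\Fo(K)_\mu\to\Fo(N),\qquad(b,z)\mapsto c(b)+\tau(z)
\]
is bijective. The map $\tau$ identifies $K_{-1}$ and $K_0$ with $N$, and it
identifies $K_1$ with $vN$. In view of \eqref{Eq:skew} we get an exact sequence
\[
0\to\Fo(K)_\mu\xrightarrow{\;\tau\;}\Fo(N)
\xrightarrow{\;\pi\bmod vN\;}J^{\oplus d}\to0.
\]
The image of $c(b)$ in $J^{\oplus d}$ is $\sum b_i\pi(C_i)$.
This depends bijectively on $b$ because $\Phi$ is versal, and the claim follows.

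Now we can define an endomorphism $U$ of the group $\Fo(N)$ by
\[
U(\theta(b,z))=g\,\sigma(z)\,g^{-1}.
\]
The right hand side is skew because $\sigma(z)$ is skew with respect to
$\sigma(Q)=g^\top Qg$. Assume that $\theta(b,z)$ has entries in $N^{(r)}$
with $r\ge1$. Since $c(b)$ has entries in $N^{(1)}$, the entries of $\tau(z)$
lie in $N^{(r)}$ too. So the entries of $z$ of degree $1$ have the form
$v_1(w)$ with $w\in N^{(r-1)}$, and $\sigma(v_1(w))=w$.
The entries of degree $\le0$ are killed by $\sigma$ by
Lemma \ref{Le:kernel}, and the entry of degree $2$ is zero.
Thus $U(\theta(b,z))$ has entries in the ideal $N^{(r-1)}$.

It follows that each element of $\Fo(N)$ is killed by a power of $U$,
so $1-U$ is bijective with inverse $\sum_{n\ge0}U^n$.
Equation \eqref{Eq:main} says that $y=(1-U)\theta(b,z)$, and therefore it has
a unique solution.
\end{proof}

\begin{Remark}
The quadratic form is essential here. Without it $z$ could have an entry in
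$K_2$, on which $\tau$ is zero and $\sigma$ is injective.
\end{Remark}

\section{Varieties and their displays}

\subsection{K3 surfaces and schemes of K3 type}
\label{Se:K3-type}

Let $X$ be a smooth proper scheme over $A\in\Art_k$ with special fibre $X_0$.
We assume either that $X_0$ is a K3 surface, or that $X$ is of K3 type.
By the latter we mean that $X_0$ has dimension $2n$ and satisfies the
hypotheses of \cite[Theorem 8.2.1]{Lau:Higher}, which come from \cite{LZ}:
\begin{enumerate}
\item
The groups $H^j(X_0,\Omega^i)$ vanish for $i+j\in\{1,3\}$.
\item
The spaces $H^0(X_0,\OOO)$, $H^0(X_0,\Omega^2)$, and $H^2(X_0,\OOO)$ have
dimension one. The last two have generators $\omega$ and $\rho$ with
$\tr(\omega^n\rho^n)=1$.
\item
The form $\omega$ is nowhere degenerate, and
$\tr(xy\,\omega^{n-1}\rho^{n-1})$ is a perfect pairing on
$H^1(X_0,\Omega^1)$.
\item
The prime $p$ does not divide $n(n+1)$, and $X_0$ has a smooth projective
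lift to $W$.
\end{enumerate}

Let $\Theta$ be the tangent sheaf of $X_0$. In both cases, contraction with a
generator $\omega$ of $H^0(X_0,\Omega^2)$ is an isomorphism
$\Theta\cong\Omega^1$, and $H^0(X_0,\Theta)=H^2(X_0,\Theta)=0$; for K3 surfaces
see \cite[\S1]{Deligne:Relevement}. Let $d=\dim H^1(X_0,\Theta)$.
We use the following facts. The first two are classical, and the third is the
construction of the functor in the theorem.

\smallskip
(I) \emph{The universal deformation}
(\cite{Schlessinger}, \cite[\S1]{Deligne:Relevement}).
Deformations of $X_0$ have no non-trivial automorphisms, and there is a
universal formal deformation $Y$ over $R=W[[T_1,\ldots,T_d]]$.
So each deformation over $B\in\Art_k$ is uniquely isomorphic to the pullback
$Y_a$ of $Y$ under $T\mapsto a$ for a unique $a\in\Fm_B^{\oplus d}$.
The Kodaira-Spencer classes $\kappa_i\in H^1(X_0,\Theta)$ of the $\partial_i$
form a basis.

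\smallskip
(II) \emph{Its cohomology}
(\cite[\S2]{Deligne:Relevement}, \cite{LZ}).
The $R$-module $H=H^2_{DR}(Y/R)$ has a Hodge filtration
$H=\Fil^0\supset\Fil^1\supset\Fil^2\supset\Fil^3=0$, whose graded pieces
$H^{2-i}(Y,\Omega^i_{Y/R})$ are free of ranks $1,d,1$ and commute with base
change. Let $\nabla_i$ be the Gauss-Manin derivative along $\partial_i$.
It maps $\Fil^2$ into $\Fil^1$, and the induced map
$H^0(X_0,\Omega^2)\to H^1(X_0,\Omega^1)$ is, up to sign, contraction with
$\kappa_i$ \cite[1.4.1.7]{Katz}.
We extend $\sigma$ from $W$ to $R$ by $\sigma(T_i)=T_i^p$.
The comparison with crystalline cohomology \cite[\S7]{BO} gives a
$\sigma$-linear Frobenius $F:H\to H$ which is horizontal, that is
\begin{equation}
\label{Eq:horizontal}
\nabla_i\circ F=p\,T_i^{p-1}\,F\circ\nabla_i.
\end{equation}

\smallskip
(III) \emph{The K3 display}
(\cite[Propositions 19 \& 35 and the Remark following the latter]{LZ};
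see also the accounts in \cite[\S8]{Lau:Higher} and \cite[\S2.6]{Inoue}).
We have $F(\Fil^i)\subseteq p^iH$, and $H$ carries a perfect symmetric bilinear
form $\beta$ with
\begin{equation}
\label{Eq:beta}
\Fil^1=(\Fil^2)^\perp,\qquad\beta(Fx,Fy)=p^2\sigma(\beta(x,y)).
\end{equation}
This is the cup product for K3 surfaces and the Beauville-Bogomolov form of
\cite{LZ} for schemes of K3 type. Consider the graded $R[t]$-module
$\bigoplus_{i\in\ZZ}\Fil^i$, where $t$ acts by the inclusions and, in our
normalization, $\Fil^i$ has degree $i-1$. It is equipped with $\beta$ and with
the maps $p^{-i}F:\Fil^i\to H$. The K3 display $\ul H{}_B(Y_a)$ is the base
change of these data under the homomorphism $R[t]\to S(B)$ given by
\eqref{Eq:delta} and $t\mapsto t$. Its compatibility with base change in $B$
is that of $\delta_a$.

\subsection{The deformation theorem}

\begin{Lemma}
\label{Le:KS}
There are a matrix $Q$ as in \eqref{Eq:Q} and a versal matrix $\Phi$ such that
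$\ul H{}_B(Y_a)\cong\ul M{}_a$ for all $B\in\Art_k$ and
$a\in\Fm_B^{\oplus d}$, compatibly with base change.
\end{Lemma}

\begin{proof}
Let $e_0$ generate $\Fil^2$; it is isotropic by \eqref{Eq:beta}.
Choose $e'\in H$ with $\beta(e_0,e')=1$ and put
$e_{d+1}=e'-\frac12\beta(e',e')e_0$. Then $e_0,e_{d+1}$ is a hyperbolic pair.
Since $R$ is local and $2$ is invertible, its orthogonal complement has an
orthogonal basis $e_1,\ldots,e_d$. A power series with constant term $1$ is
a square, so after scaling we have $\beta(e_j,e_j)\in W^\times$ for
$1\le j\le d$. The Gram matrix $Q$ of $e_0,\ldots,e_{d+1}$ then has the form
\eqref{Eq:Q}, and $e_0,\ldots,e_d$ is a basis of $\Fil^1$.

We define a matrix $\Phi$ over $R$ by
\[
F(e_j)=p^{\mu_j+1}\sum_l\Phi_{lj}\,e_l.
\]
Since $R$ is torsion free and $Q_{ij}=0$ for $\mu_i+\mu_j\ne0$,
equation \eqref{Eq:beta} gives $\Phi^\top Q\Phi=\sigma(Q)$.
In particular $\Phi$ is invertible.
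The elements $e_j\in\Fil^{\mu_j+1}$ form a basis of the $R[t]$-module in (III),
and this basis identifies $\ul H{}_B(Y_a)$ with
$\ul M(\delta_a\Phi)=\ul M{}_a$.

It remains to see that $\Phi$ is versal. Write
$\nabla_ie_j=\sum_l(\Gamma_i)_{lj}e_l$ and $P=\diag(p^{\mu_j+1})$.
The coordinates of the vectors $\nabla_iF(e_j)$ are the columns of
$(\partial_i\Phi+\Gamma_i\Phi)P$, and they vanish at $T=0$ by
\eqref{Eq:horizontal}. As $W$ is torsion free we can cancel $P$ and get
\[
C_i=-\Gamma_i|_{T=0}.
\]
So modulo $p$, the vector $-\pi(C_i)$ consists of the coordinates of
$\nabla_ie_0$ in
\[
(\Fil^1/\Fil^2)\otimes_Rk=H^1(X_0,\Omega^1).
\]
By (II) this class is, up to sign, the contraction of $\kappa_i$ with the
generator of $H^0(X_0,\Omega^2)$ given by $e_0$.
This contraction is an isomorphism $\Theta\cong\Omega^1$, and the $\kappa_i$
form a basis by (I). Hence the $\pi(C_i)$ form a basis of $k^d$ modulo $p$,
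and thus a basis of $W^d$.
\end{proof}

\begin{Thm}
\label{Th:main}
Let $B\to A$ be a surjection in $\Art_k$, where $k$ is any perfect field of
characteristic $p\ge3$, and let $X$ be a K3 surface or a scheme of K3 type
over $A$ as in \S\ref{Se:K3-type}. Then $X'\mapsto\ul H{}_B(X')$ is an
equivalence from the groupoid of deformations of $X$ over $B$ to the groupoid
of deformations of the K3 display $\ul H{}_A(X)$ over $B$.
\end{Thm}

\begin{proof}
By (I) we may assume that $X=Y_{\bar a}$ with $\bar a\in\Fm_A^{\oplus d}$.
Let $\Lambda$ be the set of lifts of $\bar a$ to $\Fm_B^{\oplus d}$, viewed as
a discrete groupoid. By (I) again, $a\mapsto Y_a$ is an equivalence from
$\Lambda$ to the deformations of $X$. By Lemma \ref{Le:KS} its composition
with $\ul H{}_B$ is isomorphic to the functor $a\mapsto\ul M{}_a$ from
$\Lambda$ to the deformations of $\ul M{}_{\bar a}\cong\ul H{}_A(X)$, for a
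versal matrix $\Phi$. This functor is an equivalence by
Proposition \ref{Pr:universal}, hence so is $\ul H{}_B$.
\end{proof}

\end{document}
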